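\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{booktabs}
\title{A Short Proof of Undecidability of Reachability for Constraint Automata on Words}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Undecidability Proof for Constraint Automata}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\ccsdesc[300]{Theory of computation~Logic and verification}
\keywords{constraint automata, reachability, undecidability, counter machines, infix order}
\hideLIPIcs

\newcommand{\pref}{\sqsubset_P}
\newcommand{\suff}{\sqsubset_S}
\newcommand{\incomp}{\perp_I}
\newcommand{\wpref}{\sqsubseteq_P}
\newcommand{\wsuff}{\sqsubseteq_S}
\newcommand{\word}[1]{\mathtt{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Step}{\operatorname{Step}}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
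We give a short proof of Michaliszyn's theorem that constraint automata
over finite binary words have an undecidable reachability problem, even
when guards are constant-free conjunctions of equality, proper prefix,
proper suffix, and infix incomparability. A counter is a single word, and
its value is a number of colour changes along a fixed reference word.
One formula certifies a difference of exactly one, so it performs both
increment and decrement. The proof uses five registers instead of eight.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Automata and temporal logics that compare successive data values have been
investigated for ordered
domains~\cite{DemriDSouza2007,SegoufinTorunczyk2011} and for trees and
words~\cite{KartzowWeidner2015,DemriDeters2016,PetelerQuaas2022,MichaliszynOtopWieczorek2023};
see~\cite{DemriQuaas2021} for a survey. On words, the prefix order alone
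leads to PSPACE-complete problems~\cite{DemriDeters2016}.
Michaliszyn~\cite{Michaliszyn2026} recently showed that the suffix order
can be added at no cost in complexity, whereas adding infix
incomparability as well makes reachability undecidable.\footnote{A PSPACE
bound covering infix incomparability had been claimed
in~\cite{MichaliszynOtopWieczorek2023}. Its correction is discussed
in~\cite[Section~1]{Michaliszyn2026}.}

We reprove the undecidability theorem, which is the main theorem
of~\cite{Michaliszyn2026}, and lower the number of registers from eight to
five. The only result we assume is the undecidability of halting for
two-counter machines. The separate PSPACE theorem of that paper is not
considered here.

The original proof, the only earlier one we know of, stores a counter as a
pair of words. The value is the length of a path from an anchor pair under
a relation $U$. An induction along two paths at once shows that this length
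is well defined~\cite[Lemma~2]{Michaliszyn2026}. A backward $U$-step may
lead to a pair with no value, so a decrement needs a subroutine that
rebuilds a path from the anchor~\cite[Section~4]{Michaliszyn2026}.

\paragraph*{The proof in a nutshell.}
We define the value of a word directly, without paths. The automaton keeps
two words $u_0,u_1$ fixed. A prefix of $u_0$ gets colour~$0$ or~$1$ according
to which of these words it is a suffix of. The value of a prefix is the
number of colour changes between it and the whole of $u_0$. Three
incomparability atoms can certify that exactly one change separates two
prefixes. Since every prefix has a value, this certificate can be used in
both directions. The induction on paths and the decrement subroutine both
disappear. A halting computation is then realised with infixes of the
periodic word $\word{00110011}\cdots$.

Our step formula is adapted from Michaliszyn's relation $U$. The pattern
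of one prefix comparison and three incomparabilities is his, as is the
idea of playing it against two linearly ordered families of suffixes.
The new ingredients are the two fixed reference words, the count of colour
changes, and the periodic witnesses.

\section{Model and proof strategy}
\label{sec:model}

We work in the model of~\cite{Michaliszyn2026}. All words are over
$\{0,1\}$. We write $x\pref y$ if $x$ is a proper prefix of $y$, and
$x\suff y$ if it is a proper suffix. An \emph{infix} of $y$ is a contiguous
subword of $y$, possibly $y$ itself. We write $x\incomp y$ if $x$ is not an
infix of $y$ and $y$ is not an infix of $x$.

A \emph{constraint automaton} consists of finite sets of states, of
registers holding finite words, and of transitions. A transition leads from
one state to another, possibly the same, and carries a \emph{guard}. This
is a conjunction of atoms over $\{=,\pref,\suff,\incomp\}$, whose arguments
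are old register contents, written $x$, and new ones, written $x'$.
The transition may replace the old contents by any new contents that make
the guard true. A run begins in an initial state with any words in the
registers. The \emph{reachability} problem is to decide whether some finite
run visits a given state.

\begin{theorem}
\label{thm:main}
Reachability is undecidable for constraint automata over finite binary
words that have five registers and whose guards are conjunctions of atoms
over $\{=,\pref,\suff,\incomp\}$ without word constants.
\end{theorem}

Adding three unused registers gives \cite[Theorem~1]{Michaliszyn2026}.

We allow ourselves disjunctions when writing guards. This adds no power:
put the guard in disjunctive normal form and use one transition per
disjunct. In particular, we may use $x\wpref y$ for $x=y\lor x\pref y$, and
$x\wsuff y$ for $x=y\lor x\suff y$.

Section~\ref{sec:step} defines values and shows that a step changes the
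value by exactly one. Section~\ref{sec:witnesses} constructs arbitrarily
long sequences of steps. Section~\ref{sec:reduction} uses these two facts
to simulate a two-counter machine.

\section{Colours and the step relation}
\label{sec:step}

Let $u_0,u_1$ be any two words. A prefix of $u_0$ has \emph{colour}
$i\in\{0,1\}$ if it is a suffix of $u_i$ but not of $u_{1-i}$. All other
prefixes are uncoloured. For $x\wpref u_0$, list the coloured words $p$ with
$x\wpref p\wpref u_0$ in order of length. The \emph{value}
$\val(x)\in\mathbb N$ is the number of \emph{colour changes} in this list,
that is, of adjacent pairs with different colours. Clearly $\val(u_0)=0$.

Let $\Step(x,y,b,c)$ be the conjunction of
\begin{gather}
x\wpref y\wpref u_0,
\label{eq:prefix}\\
\bigvee_{i\in\{0,1\}}
\bigl(x\wsuff u_i\ \land\ c\wsuff u_i\ \land\
      y\wsuff u_{1-i}\ \land\ b\wsuff u_{1-i}\bigr),
\label{eq:suffix}\\
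x\incomp b\ \land\ b\incomp c\ \land\ c\incomp y.
\label{eq:incomp}
\end{gather}
We write $x\to y$ if $\Step(x,y,b,c)$ holds for some words $b,c$.

For example, let $u_0=\word{0011}$ and $u_1=\word{001100}$. The prefixes
$\word{0}$ and $\word{00}$ have colour~$1$, the prefix $\word{0011}$ has
colour~$0$, and the other two are uncoloured. So $\val(\word{00})=1$.
We have $\word{00}\to\word{0011}$, with $b=\word{11}$, $c=\word{100}$,
and $i=1$.

\begin{lemma}
\label{lem:step}
For all $u_0,u_1$, if $x\to y$, then $\val(x)=\val(y)+1$.
\end{lemma}

\begin{proof}
Take $b,c,i$ satisfying \eqref{eq:prefix}--\eqref{eq:incomp}. Recall that
among two suffixes of the same word, one is a suffix of the other.
As $b\wsuff u_{1-i}$ and $x\incomp b$, the word $x$ is not a suffix of
$u_{1-i}$, so it has colour $i$. Likewise, $c\wsuff u_i$ and $c\incomp y$
show that $y$ has colour $1-i$. Thus $\val(x)-\val(y)$ is the number of
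colour changes from $x$ to $y$, and there is at least one.

Suppose there is a second. It leads from a word $p$ of colour $1-i$ to a
word $q$ of colour $i$, where $x\wpref p\wpref q\wpref y$.
\begin{itemize}
\item Both $b$ and $p$ are suffixes of $u_{1-i}$. If $p\wsuff b$, then $x$
      is an infix of $b$, contrary to $x\incomp b$. Hence $b\wsuff p$.
\item Both $c$ and $q$ are suffixes of $u_i$. If $c\wsuff q$, then $c$
      is an infix of $y$, contrary to $c\incomp y$. Hence $q\wsuff c$.
\end{itemize}
Now $b\wsuff p\wpref q\wsuff c$, which contradicts $b\incomp c$.
\end{proof}

\section{Periodic witnesses}
\label{sec:witnesses}

Let $W=\word{001100110011}\cdots$, with positions numbered from~$0$.
Write $W[j,k)$ for the word at positions $j,\ldots,k-1$. The word $W$ has
period four, and its two-letter infixes at positions $0,1,2,3$ are
$\word{00},\word{01},\word{11},\word{10}$. As these are distinct,
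\begin{equation}
\label{eq:phase}
W[j,j+\ell)=W[k,k+\ell)
\quad\Longleftrightarrow\quad
j\equiv k\pmod 4
\qquad\text{for }\ell\ge2.
\end{equation}

\begin{lemma}
\label{lem:witnesses}
For every $N\ge0$, there are words $u_0,u_1$ and $w_0,\ldots,w_N$ such that
\[
w_N\to\cdots\to w_1\to w_0=u_0.
\]
\end{lemma}

\begin{proof}
Put $u_0=W[0,2N+2)$, $u_1=W[0,2N+4)$, and $w_r=W[0,2N+2-2r)$.
It suffices to check $\Step(x,y,b,c)$ for every even $n$ with
$2\le n\le 2N$, where
\[
x=W[0,n),\qquad b=W[2,n+2),\qquad c=W[3,n+4),\qquad y=W[0,n+2).
\]
These words have lengths $n$, $n$, $n+1$, and $n+2$, respectively.
Condition~\eqref{eq:prefix} is clear.

For~\eqref{eq:suffix}, periodicity shows that $W[j,k)$ is a suffix of
$W[0,m)$ whenever $k\equiv m\pmod4$ and $k-j\le m$. Choose $i$ with
$|u_i|\equiv n\pmod4$, so that $|u_{1-i}|\equiv n+2\pmod4$. None of the four
words is longer than $u_0$ or $u_1$. Hence $x,c$ are suffixes of $u_i$, and
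$y,b$ are suffixes of $u_{1-i}$.

For~\eqref{eq:incomp}, we use~\eqref{eq:phase}. The words $x$ and $b$ have
equal length and start at $0$ and $2$, so they differ. The infixes of $c$ of
length $n$ start at $3$ and $4$, so neither is $b$. The infixes of $y$ of
length $n+1$ start at $0$ and $1$, so neither is $c$. Finally, $c$ is too
long to occur in $b$, and $y$ is too long to occur in $c$.
\end{proof}

\section{Reduction from two-counter machines}
\label{sec:reduction}

A \emph{two-counter machine} is a finite deterministic program with
counters $C_1,C_2$ over $\mathbb N$, both initially zero. At each state
other than $\mathsf{HALT}$, it either increments a counter and jumps, or
tests a counter. A test jumps to one state if the counter is zero, and
otherwise decrements the counter and jumps to a second state. It is
undecidable whether such a machine reaches
$\mathsf{HALT}$~\cite[Chapter~14]{Minsky1967}.

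For a machine $M$, the automaton $\mathcal A_M$ has the states of $M$ and
a new initial state $\mathsf{INIT}$. Its registers are $u_0,u_1$, the
counter registers $x_1,x_2$, and a scratch register $t$. It has the
following transitions, where those that translate a move of $M$ have the
same source and target as that move.
\begin{center}
\begin{tabular}{ll}
\toprule
Transition & Guard\\
\midrule
from $\mathsf{INIT}$ to the first state of $M$ & $x_1'=u_0\land x_2'=u_0$\\
increment of $C_k$ & $\Step(x_k',x_k,t,t')$\\
decrement of $C_k$ & $\Step(x_k,x_k',t,t')$\\
zero branch for $C_k$ & $x_k=u_0$\\
a self-loop at each state of $M$ & true\\
\bottomrule
\end{tabular}
\end{center}
To every guard we add $u_0'=u_0$ and $u_1'=u_1$, and also $x_j'=x_j$ for
each $x_j'$ that it does not mention. A self-loop therefore just loads an
arbitrary word into $t$. Removing disjunctions as in
Section~\ref{sec:model} gives an automaton of the form required by
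Theorem~\ref{thm:main}, computable from $M$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\mathcal A_M$ can reach $\mathsf{HALT}$ exactly when $M$ halts.

Take a run of $\mathcal A_M$ to $\mathsf{HALT}$. The words $u_0,u_1$ never
change, so they determine one function $\val$ for the whole run. After the
first transition, $x_1$ and $x_2$ equal $u_0$ and have value zero.
By~\eqref{eq:prefix}, they remain prefixes of $u_0$. By
Lemma~\ref{lem:step}, an increment raises $\val(x_k)$ by one and a decrement
lowers it by one. Values are nonnegative, so a decrement is taken only
from a positive value. A zero branch is taken only from the value
$\val(u_0)=0$. Thus, with the self-loops omitted, the states and the values
$\val(x_1),\val(x_2)$ form a halting computation of $M$.

Now let $M$ halt, with both counters at most $N$ throughout. Take
$u_0,u_1,w_0,\ldots,w_N$ from Lemma~\ref{lem:witnesses}, and store the
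number $r$ as $w_r$. The first transition and the zero branches are
available because $w_0=u_0$. To move a counter between $r$ and $r+1$, in
either direction, choose $b,c$ with $\Step(w_{r+1},w_r,b,c)$. Load $b$ into
$t$ by a self-loop, and then take the increment or decrement with $t'=c$.
In this way $\mathcal A_M$ follows $M$ to $\mathsf{HALT}$.
\end{proof}

\section{Consequences}
\label{sec:consequences}

The corollaries drawn in~\cite[Section~6]{Michaliszyn2026} now hold with
five registers. \emph{Finite-run nonemptiness} asks for a finite run ending
in an accepting state, and \emph{B\"uchi nonemptiness} for a run with
infinitely many visits to accepting states. \emph{Bounded B\"uchi
nonemptiness} asks for such a run in which the word lengths have some
common bound.

\begin{corollary}
\label{cor:nonemptiness}
All three nonemptiness problems are undecidable for the automata of
Theorem~\ref{thm:main}.
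\end{corollary}

\begin{proof}
Let $\mathsf{HALT}$ be the sole accepting state of $\mathcal A_M$. An
accepting run of any of the three kinds visits $\mathsf{HALT}$. A finite run
ending there is accepting, and repeating the self-loop with $t'=t$ turns it
into a B\"uchi run that contains only finitely many distinct words.
\end{proof}

\begin{corollary}
\label{cor:periodic}
Theorem~\ref{thm:main} and Corollary~\ref{cor:nonemptiness} still hold if
registers range over any fixed set of words that includes the finite
infixes of $W=\word{00110011}\cdots$.
\end{corollary}

\begin{proof}
Restricting the words creates no new runs. If $M$ halts, the run
constructed above can be chosen to use only infixes of $W$: start with
$x_1=x_2=t=u_0$, and change $t$ only to the words $b,c$ from the proof of
Lemma~\ref{lem:witnesses}.
\end{proof}

\appendix
\section{Statement on the use of generative AI}
The proof and the text were produced by a generative AI model, starting
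from~\cite{Michaliszyn2026}. They have not been checked in a proof
assistant.
\end{document}
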